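\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bF}{\overline{\mathfrak{F}}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\depth}{\operatorname{depth}}
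\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\!\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Integral cohomology of moduli spaces of real bundles]{Integral Cohomology of Moduli Spaces\\ of Real Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral cohomology groups of the moduli spaces of stable real and quaternionic vector bundles of odd rank and coprime degree over a Klein surface of any topological type. The main result is that all torsion has order two. The same holds for the moduli stacks of semi-stable real bundles of odd rank and arbitrary degree, and their Kirwan map is surjective over $\Z$. Even rank behaves differently: in rank two and with fixed determinant, we find torsion of order $2^k$ for every $k$. The proof replaces the Harder-Narasimhan stratification by a finite resolution, built from chains of destabilizing subsheaves, which is exact in Bockstein cohomology.
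\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Klein surfaces and real bundles}
Let $X$ be a compact connected Riemann surface of genus $g\geq2$ with an anti-holomorphic involution $\sigma$. We also view $X$ as an algebraic curve over $\R$. Put $\Sigma=X/\sigma$, and let $\gamma_1,\dots,\gamma_n$, with $n\geq 0$, be the circles fixed by $\sigma$. A \textbf{real} (resp.\ \textbf{quaternionic}) bundle is a holomorphic vector bundle with an anti-holomorphic, anti-linear lift of $\sigma$ whose square is $1$ (resp.\ $-1$). The topological invariants of a real bundle are its rank $r$, its degree $d$, and the first Stiefel-Whitney class $w=(w^{(1)},\dots,w^{(n)})$ of its real part over the $\gamma_i$. They are subject only to $d\equiv\sum w^{(i)}$ mod $2$ (\cite{BHH}).

Let $\fB=\fB(r,d,w)$ be the topological stack of real bundles with these invariants and let $\fB^{ss}$ be its semi-stable part. The homotopy type of $\fB$ is that of the classifying space of the real gauge group. For coprime $r$ and $d$, the moduli space of stable bundles is a smooth projective variety over $\R$. Each component $\cM$ of its real locus is a closed manifold of dimension $r^2(g-1)+1$, which parametrizes the stable real or quaternionic bundles of one topological type (\cite{BHH,Sch}).

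\subsection{Topology of moduli spaces of holomorphic and real bundles}
For the complex moduli space, Atiyah and Bott \cite{AB} found the \emph{integral} cohomology groups. These are torsion-free, and their ranks satisfy a recursion, which Zagier solved \cite{Zagier}. Biswas, Huisman and Hurtubise \cite{BHH} pointed out two obstacles to a real analogue: the spaces involved have torsion, and the normal bundles of the Harder-Narasimhan strata need not be orientable.

Both obstacles disappear modulo $2$. Liu and Schaffhauser \cite{LS} and Baird \cite{B1} showed that the stratification is perfect over $\F_2$, and \cite[Section 6.2]{LS} gives a closed formula for
\[
P^{\,\tau}_{r,d}(t):=P_t(\fB^{ss};\F_2)
\]
and for its quaternionic counterpart. Later work modulo $2$ includes the maximality theorem of \cite{BS} and the description of $H^*(\fB;\F_2)$ for dividing curves in \cite{DN}. Away from $2$, Baird treated most components in rank two, where he observed that non-orientability makes the unstable strata invisible (\cite{B2,B3}). In higher rank he computed $\pi_1$, and the Betti numbers below the codimension of the unstable locus (\cite{B3}). These results leave open the order of the $2$-primary torsion, which Betti numbers over fields cannot detect.

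\subsection{Integral cohomology}
Our main theorem is the real counterpart, in odd rank, of the torsion-freeness theorem of Atiyah and Bott. It may also be compared with the theorems of Ehresmann \cite{Eh} on real Grassmannians and of Hudson, Matszangosz and Wendt \cite{HMW} on real flag manifolds.

\begin{theorem}[Torsion]\label{main}
Let $r$ be odd.
\begin{enumerate}
\item For all $d$ and $w$, the torsion subgroup of $H^*(\fB^{ss};\Z)$ is killed by $2$, and the Kirwan map $H^*(\fB;\Z)\to H^*(\fB^{ss};\Z)$ is surjective.
\item If $d$ is prime to $r$, the torsion subgroup of $H^*(\cM;\Z)$ is killed by $2$ for every component $\cM$ of the real locus.
\end{enumerate}
\end{theorem}

When $n=0$, a real or quaternionic bundle of coprime rank and degree has odd rank, so part (2) then covers every coprime case. The proof also computes the groups. For $r=2m+1$, put
\begin{equation}\label{Q}
Q_r=\frac{\prod_{k=1}^r(1+t^{2k-1})^g}{\prod_{k=1}^m(1-t^{4k})^2}\,.
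\end{equation}
Choose $e$ with $2e\equiv d$ mod $r$, write $\langle x\rangle=\lfloor x\rfloor+1-x$, and define
\begin{equation}\label{closed}
B_{r,d}=\sum_{\substack{r_1+\dots+r_l=r\\ r_i>0\ \mathrm{odd}}}
\frac{t^{(g-1)\sum_{i<j}r_ir_j}}{(-t)^{(l-1)/2}}\
\prod_{i=1}^{l-1}\frac{t^{2(r_i+r_{i+1})\langle(r_1+\dots+r_i)\frac er\rangle}}{1-t^{2(r_i+r_{i+1})}}\ \prod_{i=1}^lQ_{r_i}.
\end{equation}

\begin{theorem}[Closed formulae]\label{groups}
Let $r$ be odd and prime to $d$. Then
\[
H^q(\cM;\Z)\simeq\Z^{b_q}\oplus(\Z/2)^{s_q},
\]
where
\[
\sum_q b_qt^q=B_{r,d},\qquad \sum_q s_qt^q=\frac{t}{1+t}\Big((1-t)P^{\,\tau}_{r,d}-B_{r,d}\Big).
\]
For odd $r$ and any $d$, the same holds for $\fB^{ss}$, with $P^{\,\tau}_{r,d}$ in place of $(1-t)P^{\,\tau}_{r,d}$.
\end{theorem}

The role of the parity of $r$ shows clearly when the determinant is fixed.

\begin{theorem}[Fixed determinant]\label{fixed}
Let $\cN$ be the moduli space of stable real bundles of rank $r$ whose determinant is a given real line bundle of degree prime to $r$.
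\begin{enumerate}
\item If $r$ is odd, $H^*(\cN;\Z)$ has no element of order $4$.
\item If $r=2$, $n=1$ and $\Sigma$ is orientable, $H^g(\cN;\Z)$ has an element of order $2^{\lceil g/3\rceil-1}$.
\end{enumerate}
\end{theorem}

Curves as in (2) exist in every even genus. For $g=2$ the manifolds $\cN$ of rank two were identified in \cite{BH}. We do not determine the integral cohomology in even rank.

To prove Theorem \ref{main}, we show that rational cohomology, cohomology modulo each odd prime, and Bockstein cohomology all have the same Poincar\'e series. This criterion is classical (see \cite{BoH,Ma}). There are three steps.

\subsubsection*{1. The classifying space of the gauge group}
The orientation characters of the strata are products of local systems $L$ on the stacks $\fB$ of lower rank. We show that $(\fB,L)$ is acyclic unless $r$ is odd and $w=0$. In that case its Poincar\'e series is $Q_r$, and all its classes extend to families of coherent sheaves (Proposition \ref{BG}).

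\subsubsection*{2. Chains of destabilizing subsheaves}
We replace the unstable locus by the space of all chains of destabilizing subsheaves. This is modelled on Orlik's fundamental complex for period domains (see \cite{DOR}). It yields a spectral sequence with one term for each composition of $r$. We compute the terms with the help of Laumon's compactification \cite{La}. Only compositions into odd parts contribute.

\subsubsection*{3. Exactness}
The resulting complex is a resolution (Theorem \ref{resolution}). The Euler class argument of Atiyah and Bott is not available here, since the central torus on which it rests is replaced by a finite $2$-group. We use wall-crossing instead, together with a depth estimate in the manner of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\subsection{Notation}
We identify a local system with monodromy $\pm1$ on $Y$ with a class $L\in H^1(Y;\F_2)$. A \textbf{test theory} $h$, with coefficient field $\F$, is one of the following:
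\begin{enumerate}
\item $h^*(Y;L)=H^*(Y;\F_L)$, where $\F=\Q$ or $\F=\F_p$ with $p$ odd;
\item \textbf{Bockstein cohomology}, where $\F=\F_2$ and $h^*(Y;L)$ is the cohomology of $H^*(Y;\F_2)$ for the Bockstein $\beta_L=Sq^1+L$ of $\Z_L$.
\end{enumerate}
Test theories satisfy the K\"unneth formula. Integral classes act on them, and classes of order $2$ act by zero. If $H^*(Y;\Z)$ is of finite type, the universal coefficient theorem gives
\begin{equation}\label{test}
\dim h^q(Y)\geq\dim H^q(Y;\Q).
\end{equation}
Equality holds for all $h$ and $q$ if and only if $2\Tors H^*(Y;\Z)=0$, and then $h^*(Y)=(H^*(Y;\Z)/\Tors)\otimes\F$.

Our algebraic stacks are defined over $\R$ and are increasing unions of open substacks $[V/\GL_k]$ of finite type. Topological statements refer to their real points, that is, to the unions of the stacks $[V(\R)/\GL_k(\R)]$. From now on all sheaves are real, except in Subsection \ref{ranktwo}. We fix a non-real point $z\in X$ and a point $p_i$ on each $\gamma_i$.

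\section{Real parabolic bundles and their moduli}

Semi-stable bundles of non-coprime rank and degree occur in the induction. To control their automorphisms, we add a generic parabolic structure at $z$ and $\sigma(z)$.

\subsection{Parabolic structures}
Fix the rank $r_0\geq3$ for which the theorems are to be proved. Put $n_a=r_0^{2a}$ and $\lambda_a=2n_a/N$ for $1\leq a\leq r_0$, where $N$ is so large that $\sum\lambda_a<r_0^{-3}$. Let $\pi:\cX\to X$ be the stack of $N$-th roots of the divisor $z+\sigma(z)$, and let $D$ be the root divisor. Sheaves on $\cX$ have degrees in $\frac1N\Z$, and $\mathrm{Ext}^2$ vanishes between them.

A vector bundle $E$ on $\cX$ has \textbf{type} $I\subset\{1,\dots,r_0\}$ if its fibre over $z$ is a sum of lines $E_{z,a}$, $a\in I$, where $\mu_N$ acts on $E_{z,a}$ as it does on the fibre of $\cO(n_aD)$. The \textbf{class} of $E$ is then $\alpha=(I,d,w)$, where $d$ and $w$ are the invariants of $\pi_*E$. It has rank $r=|I|$ and degree $\deg\alpha=d+\sum_{a\in I}\lambda_a$. A sub-bundle of $E$ and the corresponding quotient have complementary types. By the choice of the weights,
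\begin{equation}\label{generic}
\text{classes with disjoint non-empty types have different slopes.}
\end{equation}

Let $\fB_\alpha$ be the stack of bundles of class $\alpha$. Then $\pi_*:\fB_\alpha\to\fB(r,d,w)$ is the bundle of complete flags in the complex vector space $(\pi_*E)_z$ (\cite{Bo}). Put $x_a=c_1(E_{z,a})$. The elementary symmetric functions of the $x_a$ are the classes $c_k=c_k((\pi_*E)_z)$. By the Leray-Hirsch theorem, the cohomology of $\fB_\alpha$ is that of $\fB$ tensored with that of the flag manifold $Fl_r(\C)$. This holds in every test theory, because the $x_a$ are integral classes. Since $X$ is connected and the fibres at $z$ and $\sigma(z)$ are conjugate,
\begin{equation}\label{c1}
2c_1=0.
\end{equation}

\subsection{Flags of subsheaves}
Let $\ba=(\alpha_1,\dots,\alpha_l)$ be a decomposition of $\alpha$ into classes $\alpha_i=(I_i,d_i,w_i)$ of ranks $r_i>0$, where the $I_i$ partition $I$. Let $\bF_\ba$ be the stack of flags of subsheaves
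\[
0=F_0\subset F_1\subset\dots\subset F_l=E
\]
in which $F_i$ is a bundle of class $\alpha_1+\dots+\alpha_i$. The quotients $G_i=F_i/F_{i-1}$ may have torsion. Let $\fF_\ba$ be the open substack where they do not.

The map $\bF_\ba\to\fB_\alpha$ is representable and proper, by the properness of Quot schemes (\cite{OS}). The vanishing of $\mathrm{Ext}^2$ has the following standard consequences. The stack $\bF_\ba$ is smooth, and its tangent complex relative to $\fB_\alpha$ has class $\sum_{i<j}\RHom(G_i,G_j)$. The map $\fF_\ba\to\prod\fB_{\alpha_i}$ is an iterated vector bundle stack, so it is smooth with contractible fibres. By Riemann-Roch, $d_\ba:=\dim\fB_\alpha-\dim\bF_\ba$ is
\begin{equation}\label{codim}
d_\ba=\sum_{i=1}^{l-1}(r_i+r_{i+1})\sum_{j\leq i}\Big(d_j-r_j\frac dr\Big)+(g-1)\sum_{i<j}r_ir_j+2\,\mathrm{inv}(\ba),
\end{equation}
where $\mathrm{inv}(\ba)$ counts the pairs $(a,b)\in I_i\times I_j$ with $i<j$ and $a>b$.

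\subsection{Orientations}
For a flat family $E$ of coherent sheaves on $\cX$ or $X$, let $\rho(E)$ be the first Stiefel-Whitney class of the real virtual bundle $R\Gamma(E)$. Let $o_i(E)$ be that of the derived fibre of $E$ at $p_i$. If the members of the family have rank $r$ and their determinants have invariant $w$, we set
\begin{equation}\label{L}
L(E)=(r+1)\rho(E)+\sum_iw^{(i)}o_i(E).
\end{equation}
This defines compatible local systems $L$ on $\fB$ and $\fB_\alpha$. They are trivial when $r$ is odd and $w=0$. (For line bundles, $\rho$ was studied by Okonek and Teleman \cite{OT}.)

\begin{lemma}\label{orient}
On $\bF_\ba$ one has $L(E)+\sum_{i<j}w_1\RHom(G_i,G_j)=\sum_iL(G_i)$.
\end{lemma}

\begin{proof}
All terms depend only on classes in $K$-theory. It is therefore enough to prove
\[
L(G\oplus G')+w_1\RHom(G,G')=L(G)+L(G')
\]
on the product of the bases of two families, and this can be checked on each factor.

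Fix $G'$. Its class in $K_0(\cX)$ is $r'[\cO]$ plus a combination of simple torsion sheaves. Those at non-real points contribute complex, hence oriented, bundles to $\RHom(G,G')$. Those on $\gamma_i$ contribute $o_i(G)$ each, and their number is $w'^{(i)}$ modulo $2$. Next, $w_1\RHom(G,\cO)=\rho(G\otimes K_\cX)$ by Serre duality. This equals $\rho(G)$, by the same argument applied to $[K_\cX]$, because $K_\cX$ is orientable along each $\gamma_i$. So
\[
w_1\RHom(G,G')=r'\rho(G)+\sum_iw'^{(i)}o_i(G),
\]
which is the required identity on the first factor. The second factor is treated in the same way.
\end{proof}

\section{The classifying spaces of the real gauge groups}

The stack $\fB=\fB(r,d,w)$ has the homotopy type of a component of the space of equivariant maps $X\to B\U(r)$, where the involution of $B\U(r)$ is complex conjugation. The corresponding space $\fB_\infty$ of maps to $B\U$ represents the rank zero part of $KR(-\times X)$. We call a class on $\fB$ \textbf{stable} if it is pulled back from $\fB_\infty$. A flat family of coherent sheaves on $X$ is a perfect complex and has a class in $KR$-theory, so stable classes are defined for such families too.

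\begin{proposition}\label{BG}
Let $h$ be a test theory.
\begin{enumerate}
\item Every class in $H^*(\fB;\F_2)$ is stable, and $c_1$ is not a zero divisor in this ring.
\item If $r$ is even or $w\neq0$, then $h^*(\fB;L)=0$.
\item If $r$ is odd and $w=0$, every class in $h^*(\fB)$ is stable and the Poincar\'e series of $h^*(\fB)$ is $Q_r$. If moreover $r\geq3$, then $c_2$ is not a zero divisor in $h^*(\fB)$.
\end{enumerate}
\end{proposition}

\subsection{Classical groups and symmetric spaces}

\begin{lemma}\label{loop}
Let $Y$ be connected and let $a:S^1\times Y\to Y$ restrict to the identity on $\{1\}\times Y$. If $L$ is non-trivial on the loop $a(-,y)$, then $h^*(Y;L)=0$. In particular, $h^*(Y;L)=0$ if $Y$ is a connected $H$-space and $L\neq0$.
\end{lemma}

\begin{proof}
The identity factors through $h^*(S^1\times Y;a^*L)$, which is zero by the K\"unneth formula.
\end{proof}

\begin{lemma}\label{classical}
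Let $\Phi_r$ be one of the spaces below. Then $H^*(\Phi_\infty;\F_2)\to H^*(\Phi_r;\F_2)$ is onto. If $r=2m+1$, then $h^*(\Phi_\infty)\to h^*(\Phi_r)$ is onto and $h^*(\Phi_r)$ has the following Poincar\'e series.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
B\Or(r),\quad \Omega_0(\U(r)/\Or(r))&\prod_{k=1}^m(1-t^{4k})^{-1}\\
\U(r)/\Or(r)&\prod_{k=0}^m(1+t^{4k+1})\\
\SO(r)&\prod_{k=1}^m(1+t^{4k-1})\\
\U(r)&\prod_{k=1}^r(1+t^{2k-1})
\end{array}
\]
\end{lemma}

\begin{proof}
Apart from the loop space, the statements on ordinary cohomology are classical (\cite{MT}). In characteristic different from $2$, the ring $H^*(\SU(2m+1)/\SO(2m+1))$ is exterior on stable classes of degrees $5,9,\dots,4m+1$. The Eilenberg-Moore spectral sequence of its loop space therefore begins with a divided power algebra on generators of degrees $4,8,\dots,4m$, and collapses. This settles the loop space.

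Now take $\F=\F_2$. The Bockstein cohomology of $B\Or(r)$ is polynomial on the Pontryagin classes (\cite{BoH}), and $\U(r)$ has no torsion. The cohomology of $\U(r)/\Or(r)$ is $\F_2[w_1,\dots,w_r]/(w_1^2,\dots,w_r^2)$, with $Sq^1w_{2k}=w_{2k+1}+w_1w_{2k}$. For odd $r$, its Bockstein cohomology is thus exterior on $w_1$ and the classes $w_{2k}Sq^1w_{2k}$, $k\leq m$.

Let $y_i$ be the generator of $H_i(\R P^{r-1};\F_2)$. The Pontryagin rings of $\SO(r)$ and $\Omega_0(\U(r)/\Or(r))$ are $\Lambda[y_1,\dots,y_{r-1}]$ and $\F_2[y_1,\dots,y_{r-1}]$, compatibly with stabilization (\cite{MT,CM}). The dual Bockstein is the derivation $y_{2k}\mapsto y_{2k-1}$. For odd $r$ its homology is $\Lambda[y_{2k-1}y_{2k}]$, respectively $\F_2[y_{2k}^2]$, with $1\leq k\leq m$. All of these inject into their limits.
\end{proof}

\subsection{Curves with real points}
We prove Proposition \ref{BG} for $n>0$. Cut $\Sigma$ into a disc along arcs from $p_1$ to $p_2,\dots,p_n$ and along $g+1-n$ loops at $p_1$. Then $X$ is built from the point $p_1$ by attaching, one at a time:
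\begin{enumerate}
\item[(a)] the $n-1$ preimages of the arcs, which are circles with a reflection;
\item[(b)] the $n-1$ fixed circles $\gamma_2,\dots,\gamma_n$;
\item[(c)] the $g+1-n$ preimages of the loops, which are pairs of conjugate circles;
\item[(d)] an open disc with a reflection, whose axis is $\gamma_1\setminus\{p_1\}$.
\end{enumerate}
Restriction of maps presents $\fB$ as the top of a tower of fibrations over $B\Or(r)$. The fibres $\Phi_r$ are respectively $\U(r)/\Or(r)$, $\SO(r)$, $\U(r)$ and $\Omega_0(\U(r)/\Or(r))$. In cases (b) and (d) only one component of the full fibre occurs, because $w$ and $d$ are fixed.

In the tower for $r=\infty$, the inclusion of each fibre has a left homotopy inverse. In cases (a)--(c), restrict a virtual bundle to the new wedge summand and subtract its fibre at the base point. In case (d), take the index of the real Cauchy-Riemann operator, twisted by any fixed real line bundle. On classes supported in the disc, this index is the periodicity isomorphism (\cite{At}).

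By Lemma \ref{classical}, the Leray-Hirsch theorem now applies to each stage, with stable classes. This holds over $\F_2$ for all $r$, and over the other fields for odd $r$. It also holds in Bockstein cohomology for odd $r$. Indeed, the surjection of complexes $H^*(\Phi_\infty;\F_2)\to H^*(\Phi_r;\F_2)$ is onto in cohomology, so it has a section commuting with $Sq^1$. The Leray-Hirsch isomorphism defined by that section is an isomorphism of complexes.

The product of the series of the base and the fibres is $Q_r$. Moreover, the cohomology of $\fB$ is free over that of $B\Or(r)$, where $c_1\equiv w_1^2$ and $-c_2$ is the first Pontryagin class. This proves (1) and (3).

If $r$ is even, $L$ is the orientation character of the index twisted by a line bundle with invariant $w$. On the last fibre it is therefore the restriction of the generator of $H^1(\Phi_\infty;\F_2)$, which is non-zero since $r\geq2$. So this fibre is acyclic by Lemma \ref{loop}. For $\F\neq\F_2$ we conclude by the Serre spectral sequence. For Bockstein cohomology, filter $H^*(\fB;\F_2)$ by the degree in the base of the last fibration. The graded complex is a sum of shifts of $(H^*(\Phi_r;\F_2),\beta_L)$, so it is acyclic.

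If $r$ is odd and $w^{(i)}=1$, choose an equivariant map $X\to\U(1)$ equal to $-1$ on $\gamma_i$ and to $1$ outside an annulus around $\gamma_i$. It is a central gauge transformation, so it defines a map $S^1\times\fB\to\fB$. The monodromy of $L$ along the resulting loop is $(-1)^r=-1$, and Lemma \ref{loop} applies. This proves (2).

\subsection{Curves without real points}
We prove Proposition \ref{BG} for $n=0$. Now $\Sigma$ is a wedge $\Sigma^1$ of one-sided loops $a_0,\dots,a_g$, based at the image of $z$, with a disc attached along $a_0^2\cdots a_g^2$. We obtain a tower $\fB\to\fB^1\to B\U(r)$ with fibres $\Omega\SU(r)$ and $W=\U(r)^{g+1}$. Let $\widetilde\fB$ be the fibre of $\fB\to B\U(r)$. It is a principal $\Omega\SU(r)$-fibration over $W$, the action being given by pinching a sphere off the disc.

The universal bundle has Chern classes $\mathbf c_k$ on $\fB\times\Sigma$, with coefficients in the $k$-th power of the orientation system of $\Sigma$. Modulo $2$, write
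\[
\mathbf c_k=c_k\otimes1+\sum_i\xi_{i,k}\otimes a_i^*+f_k\otimes[\Sigma]^*,\qquad\eta_k=\sum_i\xi_{i,k}.
\]
From $Sq^1\mathbf c_k=k\,w_1(\Sigma)\mathbf c_k$, $w_1(\Sigma)=\sum a_i^*$ and $a_i^*a_j^*=\delta_{ij}[\Sigma]^*$, we get
\begin{equation}\label{sq}
Sq^1\xi_{i,k}=k\,c_k,\qquad Sq^1f_k=(k+1)\eta_k.
\end{equation}
The $\xi_{i,k}$ restrict to the exterior generators of $H^*(W)$. The Stiefel-Whitney classes of the index restrict to generators of $H^*(\Omega\SU(r);\F_2)$ (\cite[Section 4.3.2]{LS}). By the Leray-Hirsch theorem, $H=H^*(\fB;\F_2)$ consists of stable classes, it is free over $\F_2[c_1,\dots,c_r]$, and $H/(c_1,\dots,c_r)=H^*(\widetilde\fB;\F_2)$. This proves (1).

\subsubsection{Odd rank, $\F\neq\F_2$}
Let $r=2m+1$. In the fibration $\fB^1\to B\U(r)$, the class $\xi_{i,k}$ transgresses to $\pm(1-(-1)^k)c_k$. So $H^*(\fB^1)$ is $\F[c_2,c_4,\dots,c_{2m}]$ tensored with an exterior algebra. The latter has $g+1$ generators $\xi_{i,k}=\mathbf c_k/[a_i]$ for each even $k$, and $g$ generators of degree $2k-1$ for each odd $k$.

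The fibration $\fB\to\fB^1$ is pulled back from the inclusion of the constant loops into the universal cover of the free loop space of $B\U(r)$. This cover has cohomology $\F[c_1,\dots,c_r]\otimes\Lambda[\bar c_2,\dots,\bar c_r]$. The Eilenberg-Moore spectral sequence thus begins with
\[
E_2=\mathrm{Tor}_{\Lambda[\bar c_2,\dots,\bar c_r]}(H^*(\fB^1),\F),
\]
where $\bar c_k$ acts as the integral of $\mathbf c_k$ over the attaching loop. This integral is $2\eta_k$ for even $k$. It is $0$ for odd $k$, since the attaching loop vanishes in the twisted homology of $\Sigma^1$. Hence $E_2$ is $H^*(\fB^1)/(\eta_2,\eta_4,\dots,\eta_{2m})$ tensored with a divided power algebra on generators of total degrees $4,8,\dots,4m$. Its series is $Q_r$.

Over $\Q$, the algebra $E_2$ is generated by the columns $0$ and $-1$, so the sequence collapses. By \eqref{test} it collapses over $\F_p$ as well. Finally, $E_2$ is free over $\F[c_2]$ and is a quotient of the $E_2$-term in rank $r+2$. Letting the rank tend to infinity gives (3).

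\subsubsection{Odd rank, Bockstein cohomology}
Let $A=H_*(\Omega\SU(r);\F_2)=\F_2[b_2,\dots,b_r]$, where $b_k$ has degree $2k-2$ and $\langle f_k,b_k\rangle=1$. Let $\fa$ be its augmentation ideal. The $A$-module $H_*(\widetilde\fB;\F_2)$ is free, with quotient $H_*(W;\F_2)$, and the dual Bockstein is $A$-linear. The $\fa$-adic filtration gives a spectral sequence with $E^1=A\otimes H_*(W;\F_2)$.

The class $f_k$ pulls back to $f_k\otimes1+1\otimes f_k$ under the action. So the annihilator of $\fa^2H_*(\widetilde\fB)$ is $H^*(W)\oplus\bigoplus_{k\geq2}f_kH^*(W)$. By \eqref{sq}, $d^1$ is the Koszul differential $\sum_{k\text{ even}}b_k\otimes(\eta_k\cap-)$. Therefore
\[
E^2=\F_2[b_3,b_5,\dots,b_r]\otimes\big(H^*(W)/(\eta_2,\eta_4,\dots,\eta_{2m})\big)^\vee .
\]
Its series is
\[
\widetilde Q=Q_r\prod_{j=1}^m(1-t^{4j})\prod_{k\leq r\text{ odd}}(1+t^{2k-1}).
\]
This is also the rational series of the principal $\U(r)$-bundle $\widetilde\fB$ over $\fB$, because rationally the odd $c_k$ vanish and the even ones form a regular sequence. By \eqref{test}, the spectral sequence collapses at $E^2$. Since $E^2$ injects into the $E^2$-term in rank $r+2$, the restriction from rank $r+2$ onto $h^*(\widetilde\fB)$ is surjective.

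Let $H'=H/(c_2,c_4,\dots,c_{2m})$, and let $h'$ be its $Sq^1$-cohomology. The complex $H^*(\widetilde\fB;\F_2)$ is quasi-isomorphic to the Koszul complex of $H'$ with generators $u_k\mapsto c_k$, for $k$ odd. By \eqref{sq}, the elements $u_k+\xi_{0,k}$ are cocycles. So $h^*(\widetilde\fB)$ is free over $h'$ on the square-free monomials in the $\xi_{0,k}$, $k$ odd. It follows that $h'$ has series $Q_r\prod_j(1-t^{4j})$ and is a quotient of its analogue in rank $r+2$.

The filtration of $H$ by powers of $(c_2,c_4,\dots,c_{2m})$ has first page $\F_2[c_2,c_4,\dots,c_{2m}]\otimes h'$, with series $Q_r$. It collapses by \eqref{test}. Thus $h^*(\fB)$ is free over $\F_2[c_2,c_4,\dots,c_{2m}]$ with quotient $h'$, and (3) follows.

\subsubsection{Even rank}
Here $L=\rho$. We claim that $\rho\neq0$. By adding a fixed summand, it is enough to check this for line bundles of large degree $2k$. If their Euler characteristic is odd, the automorphism $-1$ reverses the orientation of the space of sections. If it is even, $\rho$ pulls back to the first Stiefel-Whitney class of the projective bundle of real effective divisors over the Picard torus. That manifold is $\mathrm{Sym}^k\Sigma$, which is not orientable. The claim follows.

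So $L$ restricts on $\widetilde\fB$ to the pull-back of a non-zero class on $W$, and $h^*(W;L)=0$ by Lemma \ref{loop}. For $\F\neq\F_2$, the Serre spectral sequences give $h^*(\widetilde\fB;L)=0$ and then $h^*(\fB;L)=0$. For Bockstein cohomology, use the $\fa$-adic filtration and then the $(c_1,\dots,c_r)$-adic one. This completes the proof of Proposition \ref{BG}.

\section{Spaces of destabilizing chains}

Fix a class $\alpha=(I,d,w)$ of rank $r$. Put $R=\F[x_a:a\in I]$.

\subsection{The construction}
A \textbf{polygon} is a function $f:\{0,\dots,r\}\to\R$ with $f(0)=0$ and $f(r)=\deg\alpha$. A subsheaf $F\subset E$ is \textbf{$f$-destabilizing} if $\deg F>f(\rk F)$, which forces $0<\rk F<r$. Let $\fU_f\subset\fB_\alpha$ be the open substack of bundles that have no such subsheaf. These notions depend only on the integers $\lfloor Nf(i)\rfloor$, and we call two polygons \emph{equivalent} if these integers agree.

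Let $Y_f\to\fB_\alpha$ be the space whose fibre $Y_f(E)$ consists of the formal sums
\[
t_1[F_1]+\dots+t_k[F_k],\qquad k\geq0,\quad t_i\geq0,
\]
where $F_1\subsetneq\dots\subsetneq F_k$ are $f$-destabilizing subsheaves of $E$. They need not be saturated, and several may have the same rank. Over a chart of finite type, the chains form finitely many relative flag Quot schemes. We give $Y_f$ the topology obtained by gluing the products of their real points with the orthants $\R_{\geq0}^k$. The gluing maps are proper and semi-algebraic.

For a locally compact space $p:Y\to\fB_\alpha$ of this kind, put
\[
\bH^q(Y;\F)=H^q(Y;p^!\F_L).
\]
This is twisted Borel-Moore homology, graded by codimension in $\fB_\alpha$. It is an $R$-module, it is covariant for proper maps, and it has a long exact sequence for a closed subset and its complement. Over $\F_2$, all these maps commute with the Bockstein of $\Z_L$.

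In the rest of this section, $\T$ denotes either mod $2$ cohomology or a test theory. We write $\T_{\mathrm{BM}}(Y)$ for the corresponding group: it is $\bH^*(Y;\F)$, or the cohomology of its Bockstein. By Lemma \ref{orient}, the coefficients on $\bF_\ba$ are $\sum L(G_i)$, and
\begin{equation}\label{stratum}
\T_{\mathrm{BM}}(\fF_\ba)=\Big(\bigotimes_i\T(\fB_{\alpha_i};L)\Big)[-d_\ba].
\end{equation}

For $J\subset\{1,\dots,r-1\}$, let $Z_J\subset Y_f$ be the set where the coefficients in rank $j$ add up to $1$ for $j\in J$ and to $0$ for $j\notin J$. It is proper over $\fB_\alpha$, and $Z_\emptyset=\fB_\alpha$. Put
\[
K_J(f)=\T_{\mathrm{BM}}(Z_J).
\]
We identify $J$ with the composition $(r_1,\dots,r_l)$ of $r$ whose partial sums it lists, so $l=|J|+1$. The points of $Y_f$ that involve exactly the ranks in $J$ form a copy of $\R_{>0}^J\times Z_J$. Filtering $Y_f$ by the number $s$ of ranks involved gives a spectral sequence of $R$-modules
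\begin{equation}\label{ss}
E_1^{-s,q}=\bigoplus_{|J|=s}\bH^q(Z_J;\F)\ \Longrightarrow\ \bH^{q-s}(Y_f;\F).
\end{equation}

\subsection{The terms of the spectral sequence}
Let $\mathrm I_J(f)$ be the set of decompositions $\ba$ with ranks given by $J$ such that $\deg(\alpha_1+\dots+\alpha_i)>f(r_1+\dots+r_i)$ for $0<i<l$. By \eqref{codim}, only finitely many of them have $d_\ba$ below a given bound.

\begin{proposition}\label{terms}
The module $K_J(f)$ has a decreasing filtration, finite in each degree, whose associated graded module is $\bigoplus_{\ba\in\mathrm I_J(f)}\T_{\mathrm{BM}}(\fF_\ba)$.
\end{proposition}

\begin{proof}
Members of a chain that have the same rank have the same saturation. So a point of $Z_J$ determines a flag of sub-bundles $(F_j)_{j\in J}$, of some type $\ba\in\mathrm I_J(f)$. Each $\deg F_j$ is upper semi-continuous. Hence the set $Z^{\geq k}$ where $\sum_j\deg F_j\geq k$ is closed.

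Where the degrees are constant, the graph of saturation is proper and bijective over the source, so saturation is continuous. Thus $Z^{\geq k}\setminus Z^{>k}$ is a disjoint union of open and closed pieces $Z^\ba$, with proper maps $Z^\ba\to\fF_\ba$. The fibres of these maps are contractible: move all the weight in the highest rank $j$ linearly onto $[F_j]$, then do the same in the next rank down, and so on. So $\bH^*(Z^\ba;\F)=\bH^*(\fF_\ba;\F)$. As the stratification is locally finite, it also follows that $\bH^q(Z^{\geq k};\F)=0$ when $k$ is large compared with $q$.

The map $\bF_\ba\to Z^{\geq k}$ sending a flag to the sum of its proper non-zero members is proper. The preimage of $Z^{\geq k}\setminus Z^{>k}$ is $\fF_\ba$, on which the map is a section of $Z^\ba\to\fF_\ba$. Therefore
\begin{equation}\label{onto}
\T_{\mathrm{BM}}(Z^{\geq k})\lra\T_{\mathrm{BM}}(Z^{\geq k}\setminus Z^{>k})
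\end{equation}
is onto provided that every class in \eqref{stratum} extends to $\bF_\ba$.

For mod $2$ cohomology, Proposition \ref{BG}(1) shows that \eqref{stratum} is generated by the $x_a$ and by stable classes of the $\pi_*G_i$. These extend. For a test theory, \eqref{stratum} is zero unless all $\alpha_i$ have odd rank and $w_i=0$. In that case every $L(G_i)$ vanishes on all of $\bF_\ba$ by \eqref{L}, and the classes extend by Proposition \ref{BG}(3).

So the long exact sequences of the pairs $(Z^{\geq k},Z^{>k})$ break into short ones over every field. Over $\F_2$ these are short exact sequences of Bockstein complexes. They give long exact sequences in Bockstein cohomology, which break up again because \eqref{onto} is onto.
\end{proof}

\subsection{Wall-crossing}
Let $0<i<r$ and let $\kappa$ be the least element of $\frac1N\Z$ greater than $f(i)$. A \textbf{step at $i$} replaces $f$ by the polygon $f^+$ that has $f^+(i)=\kappa$ and agrees with $f$ elsewhere. There are finitely many decompositions $(\alpha',\alpha'')$ in which $\alpha'$ has rank $i$ and degree $\kappa$. For each of them,
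\[
f'(j)=f^+(j),\qquad f''(j)=f^+(i+j)-\kappa
\]
are polygons for $\alpha'$ and $\alpha''$.

Let $Y^\circ\subset Y_f$ be the open set of points having a member of rank $i$ whose saturation has degree $\kappa$. Such a member $F$ is saturated and is the only member of rank $i$. The other members form an $f'$-destabilizing chain in $F$ and an $f''$-destabilizing chain in $E/F$. Thus
\begin{equation}\label{open}
Y^\circ=\bigsqcup_{(\alpha',\alpha'')}\R_{>0}\times\Big((Y_{f'}\times Y_{f''})\times_{\fB_{\alpha'}\times\fB_{\alpha''}}\fF_{(\alpha',\alpha'')}\Big).
\end{equation}
The closed complement $Y_f\setminus Y^\circ$ contains $Y_{f^+}$. The intersections of these two spaces with $Z_J$ are stratified over the same stacks $\fF_\ba$, $\ba\in\mathrm I_J(f^+)$, with compact contractible fibres. So
\begin{equation}\label{incl}
Y_{f^+}\subset Y_f\setminus Y^\circ
\end{equation}
induces an isomorphism on the first page of \eqref{ss}. For the same reason it induces an isomorphism on the compactly supported cohomology of each fibre over $\fB_\alpha$.

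\begin{lemma}\label{wall}
If $i\notin J$, then $K_J(f^+)=K_J(f)$. If $i\in J$ cuts $J$ into compositions $J'$ and $J''$, there is an exact sequence of $R$-modules
\[
0\to K_J(f^+)\to K_J(f)\to\bigoplus_{(\alpha',\alpha'')}\big(K_{J'}(f')\otimes K_{J''}(f'')\big)[-d_{(\alpha',\alpha'')}]\to0 .
\]
Over each field, these maps come from morphisms between the spectral sequences \eqref{ss} for $f^+$ and $f$ and the tensor products of those for $f'$ and $f''$, with $s=s'+s''+1$.
\end{lemma}

\begin{proof}
The decomposition of $Y_f$ into $Y^\circ$ and its complement respects the filtration by $s$. Together with \eqref{open}, \eqref{incl} and Lemma \ref{orient}, it gives the morphisms of spectral sequences and, for each $J$, a long exact sequence with the three terms shown. By Proposition \ref{terms}, the Poincar\'e series of the middle term is the sum of the other two. So the connecting maps vanish. For Bockstein cohomology, start from the short exact sequence over $\F_2$ and count again.
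\end{proof}

Call a step at $i$ \textbf{concave} if $f^+$ is equivalent to a strictly concave polygon $\varphi$ with $\varphi(i)=\kappa$. Then $f'$ and $f''$ are equivalent to concave polygons. \emph{If $f\leq\tilde f$ are concave, one can pass from $f$ to $\tilde f$, up to equivalence, by finitely many concave steps.} Indeed, add to both a small generic strictly concave function vanishing at $0$ and $r$, and follow the segment between the results.

\begin{proposition}\label{abut}
If $f$ is concave, restriction gives an isomorphism $\bH^*(Y_f;\F)\simeq H^*(\fU_f;\F_L)$.
\end{proposition}

\begin{proof}
Over $\fU_f$ the map $Y_f\to\fB_\alpha$ is an isomorphism. It suffices to show that $H_c^*(Y_f(E);\F)=0$ for $E\notin\fU_f$. We use induction on $r$, and then on the number of concave steps needed to reach a polygon $\tilde f$ with $E\in\fU_{\tilde f}$. Let $f^+$ and $\varphi$ belong to the first step.

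Suppose that $E\in\fU_{f^+}$. Then every $f$-destabilizing subsheaf is saturated, of rank $i$ and degree $\kappa$. If $F\neq F'$ were two of them, then $\rk(F\cap F')=i-a$ with $a>0$, and
\[
2\kappa=\deg(F\cap F')+\deg(F+F')\leq\varphi(i-a)+\varphi(i+a)<2\kappa .
\]
So there is exactly one, and $Y_f(E)=\R_{\geq0}$ has no compactly supported cohomology.

Suppose that $E\notin\fU_{f^+}$. By induction and \eqref{incl}, we need only consider $Y^\circ(E)$. Let $F\subset E$ be a sub-bundle of rank $i$ and degree $\kappa$. If we had both $F\in\fU_{f'}$ and $E/F\in\fU_{f''}$, then any $G\subset E$ with $\rk(G\cap F)=a$ and $\rk G=a+b$ would satisfy
\[
\deg G\leq\varphi(a)+\varphi(i+b)-\varphi(i)\leq\varphi(a+b),
\]
contrary to the assumption. By induction on $r$, the space $Y_{f'}(F)\times Y_{f''}(E/F)$ therefore has no compactly supported cohomology. By \eqref{open}, neither has $Y^\circ(E)$.
\end{proof}

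\section{A resolution of the cohomology of the semi-stable locus}

For a graded $R$-module $K$, let $\depth K$ be the least $i$ with $\mathrm{Ext}_R^i(\F,K)\neq0$, or $\infty$ if there is none. These groups are computed by a Koszul complex. So depth obeys the usual inequalities in short exact sequences, and it is additive for external tensor products. For a filtration that is finite in each degree, it is at least the smallest depth of a graded piece. A non-zero finitely generated module has depth at most its Krull dimension.

\subsection{A lower bound for the depth}

\begin{proposition}\label{depth}
Let $f$ be any polygon and let $J$ have $l$ parts. For mod $2$ cohomology, $\depth K_J(f)\geq l$. For a test theory, $K_J(f)=0$ unless all parts are odd, and $\depth K_J(f)\geq\lfloor l/2\rfloor$.
\end{proposition}

\begin{proof}
The first statement and the vanishing follow from Propositions \ref{BG} and \ref{terms}. For the last statement, suppose first that $l\geq3$, and take repeated steps at $i=r_1+r_2$. By Lemma \ref{wall}, $K_J(f)$ is filtered by tensor products of modules with $2$ and $l-2$ parts. So it is enough to treat $l=2$, with both parts odd. If one part is at least $3$, the graded pieces in Proposition \ref{terms} have positive depth by Proposition \ref{BG}(3).

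There remains the case $r=2$, $I=\{a,b\}$ with $a<b$. We show that $x_a$ acts injectively. The decompositions that contribute have $w_1=w_2=0$. Their line sub-bundles have the form $\pi^*F_0(n_cD)$, with $c\in I$ and $\deg F_0$ even. List these decompositions by increasing degree as $\ba^0,\ba^1,\dots$, and let $S_k$ be the graded piece \eqref{stratum} for $\ba^k$. If $F$ has type $c$ and belongs to $\ba^k$, then $F(\nu D)$ belongs to $\ba^{k+1}$, where $\nu=n_b-n_a$ for $c=a$ and $\nu=N-n_b+n_a$ for $c=b$. By \eqref{codim}, $d_{\ba^{k+1}}=d_{\ba^k}+2$.

Let $q_k$ be the map $(F\subset E)\mapsto(F,\det E\otimes F^{-1})$ on $\bF_{\ba^k}$. An element $u\in S_k$ is the leading term of the push-forward of $q_k^*u$ to $Z_J$. On $\bF_{\ba^k}$, the inclusion $F\to E$ gives a section of the complex line bundle $\Hom(F_z,E_{z,c})$. This section vanishes exactly where $F\to E$ extends to $F(D)$. The map then extends to $F(\nu D)$, because the intermediate characters do not occur in $E_z$. The same is true in families, so the zero scheme is $\bF_{\ba^{k+1}}$. It is smooth of real codimension $2$, so the section is transverse.

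The two maps from this zero scheme to $Z_J$, given by $[F]$ and by $[F(\nu D)]$, are linearly homotopic over $\fB_\alpha$. Hence the push-forward of $(x_c-c_1(F_z))q_k^*u$ equals, up to sign, that of $q_{k+1}^*u'$. Here $u\mapsto u'$ is the isomorphism $S_k\simeq S_{k+1}$ given by twisting. By \eqref{c1}, both $c_1(F_z)$ and $x_a+x_b$ act by zero. So $x_a$ raises the filtration by one and induces isomorphisms $S_k\to S_{k+1}$. It is therefore injective.
\end{proof}

\subsection{An upper bound for the dimension}
Let $f_0$ be the linear polygon, so that $\fU_{f_0}$ is the stack of semi-stable bundles of class $\alpha$.

\begin{proposition}\label{dim}
The $R$-modules $H^*(\fU_{f_0};\F_2)$ and $h^*(\fU_{f_0};L)$ are finitely generated, of Krull dimension at most $1$. If $r$ is odd, $h^*(\fU_{f_0};L)$ is finite-dimensional.
\end{proposition}

\begin{proof}
By \eqref{generic}, a semi-stable $E$ has no proper non-zero real sub-bundle of the same slope. So $\mathrm{End}(E)$ is a division algebra. It embeds in $\mathrm{End}(E_{z,a})=\C$, so it is $\R$ or $\C$. In the second case $E$ splits over $\C$ into two conjugate summands, and $r$ is even.

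The stack $\fU_{f_0}$ is smooth of finite type, so it has the homotopy type of a quotient $[V(\R)/\Or(k)]$. The stabilizers embed in $\U(1)$ through their action on any $E_{z,a}$. So $\Or(k)$ acts freely on the $\U(1)^I$-bundle of unit vectors in these lines. The quotient is a manifold with finitely generated cohomology. On it $\U(1)^I$ acts with stabilizers isomorphic to subgroups of $\U(1)$, and the homotopy quotient is $\fU_{f_0}$. The same description applies to the double cover defined by $L$.

Finite generation now follows from the Serre spectral sequence. By Quillen's theorem \cite{Qu}, the Krull dimension over $\F_p$ is the largest rank of an elementary abelian $p$-subgroup with a fixed point, so it is at most $1$. The Betti numbers are thus bounded over $\F_p$, and hence over $\Q$. Bockstein cohomology is a subquotient of mod $2$ cohomology.

Let $r$ be odd, so that all automorphism groups are $\R^*$. A component of the stack of real line bundles has the homotopy type of $(S^1)^g\times B\Or(1)$ (see \cite[Section 6.3]{LS}). Pulling back by $\det\pi_*$, we obtain a class in $H^1(\fU_{f_0};\F_2)$ that is non-zero on the automorphism $-1$. Let $\fU'$ be the associated double cover. The action of $B\Or(1)$ gives a homotopy equivalence
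\begin{equation}\label{split}
\fU'\times B\Or(1)\simeq\fU_{f_0}.
\end{equation}
The group $\Or(k)$ acts freely on the corresponding cover of $V(\R)$, so $\fU'$ has finite-dimensional cohomology. Finally, $h^*(B\Or(1);L)$ is $\F$ or $0$.
\end{proof}

\subsection{Exactness}
For mod $2$ cohomology, let $\cK_\bullet(f)$ be the first page of \eqref{ss}. Thus
\[
\cK_j(f)=\bigoplus_{|J|=j}K_J(f),
\]
and the differential preserves the degree $q$.

For a test theory with $\F\neq\F_2$ we use the spectral sequence \eqref{ss}. For Bockstein cohomology, we regard the mod $2$ complex $\cK_\bullet(f)$ with its Bockstein as a double complex, and use the spectral sequence of its filtration by $|J|$. In both cases the first page is $\bigoplus_JK_J(f)$. In both cases the maps of Lemma \ref{wall} are morphisms of spectral sequences, since over $\F_2$ that lemma gives an exact sequence of double complexes.

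Let $\varepsilon=0$ for odd $r$ and $\varepsilon=1$ for even $r$. By Proposition \ref{depth}, only the columns with $|J|\equiv\varepsilon$ mod $2$ are non-zero. So $d_1=0$, and for a test theory we define $\cK_\bullet(f)$ to be the second page:
\[
\cK_j(f)=\bigoplus_{|J|=2j+\varepsilon}K_J(f).
\]
Its differential lowers $q$ by one.

\begin{theorem}\label{resolution}
Let $f$ be concave and let $\T$ be mod $2$ cohomology or a test theory. Then the finite complex
\[
\cdots\lra\cK_2(f)\lra\cK_1(f)\lra\cK_0(f)\lra\T(\fU_f;L)\lra0
\]
is exact. For mod $2$ cohomology, and for test theories when $r$ is odd, the last map is the restriction from $\cK_0(f)=\T(\fB_\alpha;L)$.
\end{theorem}

\begin{proof}
We give one argument, to be read first for mod $2$ cohomology, where we put $\varepsilon=1$, and then for test theories. By Proposition \ref{abut}, the spectral sequence converges to $\T(\fU_f;L)$. For Bockstein cohomology this uses the mod $2$ case of the theorem, which makes the double complex a resolution of $(H^*(\fU_f;\F_2),\beta_L)$. So it suffices to prove that the homology $H_j(f)$ of $\cK_\bullet(f)$ vanishes for $j\geq1$. We use induction on $r$, the case $r=1$ being trivial.

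\emph{Step 1: $H_j(f)=0$ for $j\geq2$.} Consider a concave step. By Lemma \ref{wall}, $\cK_\bullet(f^+)$ is a subcomplex of $\cK_\bullet(f)$. The quotient is a sum of complexes $\cK_\bullet(f')\otimes\cK_\bullet(f'')$. The relation $s=s'+s''+1$ shows that each of these begins in homological degree $0$ or $1$. (It begins in degree $0$ exactly when $\T$ is a test theory and both ranks are odd.) By induction, the quotient has no homology in degrees $\geq2$. Therefore
\begin{equation}\label{mono}
H_j(f^+)\to H_j(f)\quad\text{is bijective for $j\geq2$ and injective for $j=1$.}
\end{equation}
By \eqref{codim}, in any given range of degrees $q$, the modules $K_J(\tilde f)$ with $J\neq\emptyset$ vanish for a sufficiently large concave $\tilde f\geq f$. Step 1 follows.

\emph{Step 2: $H_1(f)=0$.} A concave $f$ satisfies $f\geq f_0$. By \eqref{mono}, we may assume that $f=f_0$. By Step 1, only two consecutive terms of the complex carry homology, so the spectral sequence has no further differentials. Hence $H_1(f_0)$ is a subquotient of $\T(\fU_{f_0};L)$. By Proposition \ref{dim}, it is finitely generated of Krull dimension at most $\varepsilon$.

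On the other hand, Proposition \ref{depth} gives $\depth\cK_j\geq j+\varepsilon$. By Step 1, the $\cK_j$ with $j\geq1$ form a finite resolution of $C=\mathrm{coker}(\cK_2\to\cK_1)$. So $\depth C\geq1+\varepsilon$. The image $C'$ of $C$ in $\cK_0$ has depth at least $\varepsilon$, because $\varepsilon\leq1$ and positive depth passes to submodules. The sequence
\[
0\lra H_1(f_0)\lra C\lra C'\lra0
\]
now gives $\depth H_1(f_0)\geq1+\varepsilon$. This exceeds the bound on the dimension, so $H_1(f_0)=0$.
\end{proof}

\section{Integral cohomology of moduli spaces of real and quaternionic bundles}

\subsection{The semi-stable stack}
We prove Theorem \ref{main}(1) and the last statement of Theorem \ref{groups}. Tensoring with a line bundle with invariant $w$ changes $d$ by a multiple of $r$. As $r$ is odd, it reduces us to the case $w=0$, $d=2e$, where $L$ is trivial. The case $r=1$ is contained in Proposition \ref{BG}, so let $r=r_0\geq3$ and $I=\{1,\dots,r\}$. Take the concave polygon
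\[
f(i)=\frac ir\deg\alpha+\frac{i(r-i)}{r^3}\,.
\]
Since $\sum\lambda_a<r^{-3}$, a sub-bundle of class $(I',d',w')$ is $f$-destabilizing exactly when $d'>|I'|d/r$. So $\fU_f$ is the flag bundle over $\fB^{ss}$.

Let $h$ be a test theory. Theorem \ref{resolution} shows that $h^*(\fB_\alpha)\to h^*(\fU_f)$ is onto, and hence so is $h^*(\fB)\to h^*(\fB^{ss})$. It also gives
\[
P_t\big(h^*(\fB^{ss})\big)\,P_t(Fl_r(\C))=\sum_{j\geq0}(-t)^{-j}\sum_{|J|=2j}P_t(K_J(f)).
\]
By Propositions \ref{BG} and \ref{terms}, the right side is the sum of
\[
(-t)^{-(l-1)/2}\,t^{d_\ba}\prod_iQ_{r_i}P_t(Fl_{r_i}(\C))
\]
over the decompositions with $r_i$ odd, $w_i=0$, $d_i=2e_i$, and $e_1+\dots+e_i>(r_1+\dots+r_i)e/r$ for $0<i<l$.

Insert \eqref{codim}. The sum of $t^{2\,\mathrm{inv}(\ba)}\prod_iP_t(Fl_{r_i}(\C))$ over the partitions $(I_1,\dots,I_l)$ is $P_t(Fl_r(\C))$. The sums over the integers $e_1+\dots+e_i$ are independent geometric series, and they give the middle product in \eqref{closed}. Thus
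\[
P_t\big(h^*(\fB^{ss})\big)=B_{r,d}\qquad\text{for every test theory $h$.}
\]
By the equality case of \eqref{test}, the torsion of $H^*(\fB^{ss};\Z)$ is killed by $2$. The universal coefficient theorem then gives $P^{\,\tau}_{r,d}=B_{r,d}+(1+t^{-1})\sum s_qt^q$, which determines the $s_q$.

It remains to prove that the integral Kirwan map is onto. A torsion class on $\fB^{ss}$ has order $2$, so it is the integral Bockstein of a mod $2$ class. That class extends to $\fB$ by Theorem \ref{resolution} (or by \cite{LS}). So the image contains the torsion. By Proposition \ref{BG}(3), the torsion of $H^*(\fB;\Z)$ is also killed by $2$. Hence, for each prime $p$, the map on torsion-free quotients reduces modulo $p$ to $h^*(\fB)\to h^*(\fB^{ss})$, where $h$ is the test theory with field $\F_p$. All these reductions are onto, so the Kirwan map is onto.\qed

\subsection{The moduli space in the coprime case}
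A quaternionic bundle of odd rank exists only if $n=0$. Tensoring with a quaternionic line bundle then identifies its moduli space with one of real bundles, and does not change $d$ modulo $r$ (\cite[Section 6.2]{LS}). So we may assume that $\cM$ parametrizes real bundles.

All their automorphism groups are $\R^*$, and the argument for \eqref{split} gives $\fB^{ss}\simeq\cM\times B\Or(1)$. Therefore $h^*(\cM)=h^*(\fB^{ss})$ for every test theory, and $P_t(\cM;\F_2)=(1-t)P^{\,\tau}_{r,d}$. Theorem \ref{main}(2) and Theorem \ref{groups} follow as above.

Next, $\cM$ is the quotient of $\cN\times(S^1)^g$ by a free action of $(\Z/r)^g$, and this group acts trivially on mod $2$ cohomology by \cite[Theorem 1.1]{B3}. Since $r$ is odd, the covering induces an isomorphism on cohomology over $\F_2$, hence over $\Z_{(2)}$. This proves Theorem \ref{fixed}(1).\qed

\subsection{Torsion of large order in rank two}\label{ranktwo}
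We prove Theorem \ref{fixed}(2). Here $g=2k$, and $\Sigma$ has genus $k$ and one boundary circle. Let $\mu:\SU(2)^{2k}\to\SU(2)$ be the product of commutators. The holonomy description in \cite[Section 3.5]{LS} identifies $\cN$ with
\[
\{(u,c)\in\SU(2)^{2k}\times\Or(2)\ :\ \det c=-1,\ \mu(u)\,c=e^{-i\pi d/2}I_2\}\,/\,\Or(2).
\]
Conjugating $c$ to $\mathrm{diag}(1,-1)$, we see that $\cN$ is the quotient of $\widetilde\cN=\mu^{-1}(\pm ic)$ by conjugation with $c$. This involution is free. It is homotopic to the identity, because it lies in the action of the diagonal circle. So the transfer followed by pull-back is multiplication by $2$ on $H^*(\widetilde\cN;\Z)$, and it is enough to find an element of order $2^{\lceil2k/3\rceil}$ in $H^{2k}(\widetilde\cN;\Z)$.

The map $\mu$ is a proper submersion over $\SU(2)\setminus\{I_2\}$, so $\widetilde\cN\simeq\mu^{-1}(-I_2)$. The presence of $2$-torsion in $H^{2k}$ of this manifold was shown in \cite{SS}, and its cohomology for $k=2$ was computed in \cite{HJSX}.

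Let $S$ be a Riemann surface of genus $k$. Let $\mathfrak S$ be the complex stack of rank two bundles on $S$ with a fixed determinant of degree $1$ and a compatible framing at one point. By the Narasimhan-Seshadri theorem, its semi-stable part is homotopy equivalent to $\mu^{-1}(-I_2)$. The universal bundle has $c_1=\omega$ and $c_2=v\omega+\Psi$. Here $\omega$ is the class of a point of $S$, $v\in H^2(\mathfrak S)$, and $\Psi\in H^3(\mathfrak S)\otimes H^1(S)$ has components $\psi_1,\dots,\psi_{2k}$ in a symplectic basis. By \cite[Section 2]{AB}, $H^*(\mathfrak S;\Z)$ is torsion-free, and rationally it is $\Q[v]\otimes\Lambda[\psi_i]$.

The first unstable stratum is connected, of complex codimension $k$, and the others have larger codimension. If $\zeta$ is its class, then
\begin{equation}\label{inj}
H^{2k}(\mathfrak S;\Z)/\Z\zeta\ \hookrightarrow\ H^{2k}(\widetilde\cN;\Z).
\end{equation}
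The class $\zeta$ is the first Mumford relation (compare \cite{Zagier}), and we need its exact normalization. By the Porteous formula, it is the integral of $c_{2k}(-\RHom(F,E))$ over $F\in\Pic^1(S)$.

Normalize the Poincar\'e bundle so that $c_1(F)=\omega+\eta$, with $\eta\in H^1(\Pic^1)\otimes H^1(S)$. Then $\int_S\eta^2=-2\theta$, where $\theta$ is the theta class. Also $\int_S\Psi^2=2\gamma$, where $\gamma=\pm\sum_i\psi_i\psi_{i+k}$. We have $\mathrm{ch}(E)=2+\omega-c_2+\Psi^2/12$. By Grothendieck-Riemann-Roch, the only non-zero components of positive degree of $\mathrm{ch}(-\RHom(F,E))$ are
\[
\mathrm{ch}_1=v-\int_S\eta^2,\qquad\mathrm{ch}_2=-\int_S\eta\Psi,\qquad\mathrm{ch}_3=-\frac\gamma6\,.
\]
The Chern polynomial is therefore
\begin{equation}\label{chern}
\exp\big(t\,\mathrm{ch}_1-t^2\mathrm{ch}_2+2t^3\mathrm{ch}_3\big)=\exp\Big(vt+\frac{\gamma t^3}6-t\int_S\Big(\eta-\frac{t\Psi}2\Big)^2\Big).
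\end{equation}
Integration over $\Pic^1(S)$ is invariant under translation of the odd generators, and $\int\theta^k/k!=1$. So the integral of \eqref{chern} is $(2t)^k\exp(vt+\gamma t^3/6)$, and
\[
\zeta=\sum_{a+3b=k}\frac{2^{k-b}}{3^b}\cdot\frac{v^a}{a!}\cdot\frac{\gamma^b}{b!}\ \neq0 .
\]

The classes $\gamma^b/b!$ are integral. Setting $\eta=0$ in \eqref{chern} shows that $\exp(vt-\gamma t^3/3)$ is integral, so the classes $v^a/a!$ are defined over $\Z_{(2)}$. Hence $\zeta$ is divisible by $2^{k-\lfloor k/3\rfloor}=2^{\lceil2k/3\rceil}$ in a free abelian group. By \eqref{inj}, $H^{2k}(\widetilde\cN;\Z)$ contains an element of that order.\qed

\appendix
\section{Computations in low rank}

For $d$ prime to $r$, formula \eqref{closed} gives
\begin{align*}
B_{3,d}&=Q_3-\frac{t^{3g}Q_1^3}{(1-t^4)^2}
=(1+t)^g\sum_{j=0}^{g-1}\big((1+t^3)(1+t^5)\big)^{j}\big(t^3(1+t)^2\big)^{g-1-j},\\
B_{5,d}&=Q_5-\Big(\frac{t^{7g-4}}{(1-t^4)^2}+\frac{t^{7g}}{(1-t^8)^2}\Big)Q_3Q_1^2+\frac{t^{10g-4}}{(1-t^4)^4}\,Q_1^5 .
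\end{align*}
Both expressions reduce to $1+t$ at $g=1$, where the components of the real locus are circles.

Take $g=2$ and $r=3$. For every topological type,
\[
\sum b_qt^q=(1+t)^2(1+2t^3+2t^4+2t^5+t^8).
\]
Theorem \ref{groups} and the mod $2$ series in the appendix of \cite{LS} give
\[
\sum s_qt^q=
\begin{cases}
(1+t)^2(t^3+t^6),&n=0,\\
(1+t)^2(3t^2+7t^3+12t^4+12t^5+7t^6+3t^7),&n=3.
\end{cases}
\]
Both satisfy $s_q=s_{11-q}$, as Poincar\'e duality requires. In both cases $s_2=n$, in agreement with the computation of $H_1(\cN;\Z)$ in \cite{B3}.

\end{document}
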